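# Coherence for ∞-type theories without normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Uemura's coherence theorem: the initial model of the ∞-type theory with dependent function types, natural numbers and constants is 0-truncated. We lift the Yoneda embedding of the theory to a comma ∞-category built from simplicial presheaves. This exhibits every space of types or terms as a retract of a set. Higher-dimensional normalization then reduces to ordinary normalization.

## 1 Introduction

An *∞-type theory* [NU25] is a dependent type theory whose computation rules are homotopies. Unlike an ordinary type theory, it can be interpreted directly in a suitably structured ∞-category. If its initial model has no higher homotopies, then that model is the ordinary syntax, which therefore has an essentially unique interpretation in every higher model. The *coherence problem* asks whether this is the case.

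Uemura [Uem22] solves the problem for a theory $\mathbb D_{\mathrm{Fun}}$ with dependent function types, natural numbers and three constants. He first proves *normalization*: each type and each term has a contractible space of normal forms. He then computes the loop spaces of normal forms. The argument is carried out in homotopy type theory, interpreted in glued ∞-toposes, with a two-dimensional diagram of ∞-toposes internalized by modalities.

We prove coherence directly. Given a theory $\mathbb T$, we form an ∞-category $\mathcal K$ whose objects are presheaves on $\mathbb T$ together with a family of strict simplicial presheaves mapping to them. In $\mathcal K$, the maps out of a context form a set. It is therefore enough to lift the Yoneda embedding of $\mathbb T$ to $\mathcal K$, and this can be done one generator at a time. Function types lift because every iterated function type can be put into the family. The eliminator of the natural numbers lifts, together with its computation rules, because it is a section over a cofibrant diagram.

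### 1.1 Contributions

We prove the coherence theorem (Theorem 2.4) for $\mathbb D_{\mathrm{Fun}}$, allowing an arbitrary list of constants. The proof uses only standard facts about model categories and the description of the initial model in [NU25]. It needs no normal forms, logical relations, modalities, univalent universes or internal language of ∞-toposes. It also covers unit, dependent pair and identity types (Proposition 4.3). We do not treat theories with universes.

We then recover the normalization theorem of [Uem22] (Theorem 5.3). After coherence, this is a statement about sets, and the usual proof applies.

### 1.2 Organization

Section 2 recalls ∞-type theories and states the coherence theorem. Section 3 constructs $\mathcal K$ and reduces coherence to a lifting problem, which Section 4 solves. The proof of coherence ends there. Section 5 derives normalization from two propositions, which are proved in Appendices A and B.

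### 1.3 Preliminaries

We use the language of ∞-categories [Lur09, Cis19]. A *set* is a 0-truncated space, and $[1]$ is the poset $\{0<1\}$. We write $\mathrm{Sec}(q)$ for the space of sections of a map $q$. To *lift* a datum along a functor is to give a point of the homotopy fiber over it.

### 1.4 Related work

The closest earlier argument is that of Nguyen and Uemura [NU25, §6.1] for identity types. The idea of proving coherence by mapping a strict model, made of simplicial presheaves, into a higher model is theirs. Petrowitsch [Pet26] extends it to function types and univalent universes. Both works rely on Shulman's strict universes [Shu19], and natural numbers are not among the type formers of their coherence theorems. The comma category below takes the place of the strict universes and of the explicit construction of a morphism of models.

Our families are a form of the *local universes* of Lumsdaine and Warren [LW15]. Viewing an eliminator as a solution to a lifting problem goes back to Awodey and Warren [AW09]. Lumsdaine and Shulman [LS20] use homotopical replacements of algebras to model inductive types.

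Coherence is derived from normalization by Fiore and Saville [FS20] for cartesian closed bicategories, and by Altenkirch, Kaposi and Xie [AKX26] for a groupoid-truncated dependent type theory. Appendix A adapts a construction of [Uem22, Appendix B]. Appendix B is the normalization argument of [AK17, Coq19], included for completeness.

## 2 ∞-type theories

**Definition 2.1** ([NU25]). A *category with representable maps* (CwR) is an ∞-category with finite limits and a class of *representable* maps. The class contains the equivalences and is stable under composition and pullback. For representable $f$, the pullback functor $f^*$ must have a right adjoint $f_*$, the *pushforward*. A *morphism* of CwRs preserves finite limits, representable maps and pushforwards along them. An *∞-type theory* is a small CwR.

A *model* of an ∞-type theory $\mathbb T$ is an ∞-category of contexts, with a terminal object, and a morphism from $\mathbb T$ to presheaves on it. Here a map of presheaves is representable if its pullbacks to representable presheaves are representable. A *1-model* is a model whose mapping spaces of contexts are sets and whose presheaves are set-valued.

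### 2.1 Coherence problems

The initial model of $\mathbb T$ has the following description [NU25, §4.2]. Its contexts form the full subcategory of those $\Gamma\in\mathbb T$ for which $\Gamma\to1$ is representable. It interprets $X\in\mathbb T$ as the presheaf $\mathrm{Map}_{\mathbb T}(-,X)$. So the initial model is a 1-model exactly when

$$\mathrm{Map}_{\mathbb T}(\Gamma,X)\text{ is a set for every context }\Gamma\text{ and every }X\in\mathbb T.\tag{2.1}$$

### 2.2 Running example

**Construction 2.2.** Let $p:E\to V$ and $r:E'\to V'$ be representable maps in a CwR. Put $P_p(X)=p_*(E\times X)$, and define
$$(p\Rightarrow r)=P_p(r):P_p(E')\to P_p(V').$$
Equivalently, let $p'$ be the pullback of $p$ to $P_p(V')$, and let $r'$ be the pullback of $r$ along the evaluation map $\mathrm{dom}(p')\to V'$. Then $p\Rightarrow r$ is $p'_*(r')$. The construction is functorial in cartesian squares and is preserved by morphisms of CwRs.

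Let $J$ be the free category on the graph with an edge $0\to1$ and a loop at $1$. A $J$-diagram $(X_0\to X_1\circlearrowleft)$ in an ∞-category is just a map and an endomorphism of its codomain. A map of $J$-diagrams consists of two maps and one homotopy for each of the two edges.

**Definition 2.3.** We consider the ∞-type theory $\mathbb T$ freely generated by the following data.

- **(T1)** A representable map $\partial:\mathrm{Tm}\to\mathrm{Ty}$.
- **(T2)** A cartesian square $(\mathrm{Fun},\mathrm{abs})$ from $\partial\Rightarrow\partial$ to $\partial$.
- **(T3)** A map $\mathrm{Nat}:1\to\mathrm{Ty}$ and maps $\mathrm{zero}:1\to N$ and $\mathrm{succ}:N\to N$, where $N=\mathrm{Nat}^*\mathrm{Tm}$. They form a $J$-diagram $\mathbf N=(1\to N\circlearrowleft)$.
- **(T4)** An eliminator $\mathrm{ind}$ with homotopies $\beta_{\mathrm{zero}}$ and $\beta_{\mathrm{succ}}$, as described below.
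- **(T5)** A well-ordered list of constants. A *type constant* is a map $X\to\mathrm{Ty}$. A *term constant* is a section of the pullback of $\partial$ along a given map $X\to\mathrm{Ty}$. The object $X$, and the given map, belong to the theory generated by the earlier data.

For (T4), use finite limits and pushforwards to form the object $D$ of triples
$$C:N\to\mathrm{Ty},\qquad z:C(\mathrm{zero}),\qquad s:\textstyle\prod_{n:N}\big(C(n)\to C(\mathrm{succ}\,n)\big).$$
Let $Y\to D\times N$ be the pullback of $\partial$ along $(C,z,s,n)\mapsto C(n)$. The components $z$ and $s$ give a $J$-diagram $(D\to Y\circlearrowleft)$ and a map of $J$-diagrams
$$q:(D\to Y\circlearrowleft)\longrightarrow D\times\mathbf N.$$
The components of $q$ are $\mathrm{id}_D$ and $Y\to D\times N$, and both are representable. *The datum (T4) is a section of $q$.* Explicitly, it is a section $\mathrm{ind}$ of $Y\to D\times N$ with homotopies
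$$\mathrm{ind}(\mathrm{zero},C,z,s)\simeq z,\qquad \mathrm{ind}(\mathrm{succ}\,n,C,z,s)\simeq s(n,\mathrm{ind}(n,C,z,s)).$$

Free generation means that morphisms $\mathbb T\to\mathcal C$ correspond to data (T1)–(T5) in $\mathcal C$, naturally in the CwR $\mathcal C$. This also holds for a locally small $\mathcal C$, which is a filtered union of small full sub-CwRs.

The theory $\mathbb D_{\mathrm{Fun}}$ of [Uem22] is the case of three constants: a type $O$, a family of types $Q(a)$ for $a:O$, and terms $c(a):Q(a)$.

**Theorem 2.4 (Coherence).** *The initial model of $\mathbb T$ is a 1-model.*

## 3 Strict presentations

In this section $\mathbb T$ is any ∞-type theory.

### 3.1 Semantic setup

Let $\mathcal P$ be the ∞-category of presheaves of spaces on $\mathbb T$. It is locally cartesian closed, and we make it a CwR in which *every* map is representable. The Yoneda embedding $y:\mathbb T\to\mathcal P$ preserves limits and pushforwards, so it is a morphism of CwRs.

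Choose a simplicial category presenting $\mathbb T$. Let $\mathbf E$ be the ordinary category of simplicial presheaves on it, with the injective model structure. We use three standard facts.

- **(M1)** $\mathbf E$ is a combinatorial simplicial model category, with a localization functor $\gamma:\mathbf E\to\mathcal P$ [Lur09, A.3.3.2 and 5.1.1.1]. Its cofibrations are the monomorphisms, so all objects are cofibrant. Limits, colimits and weak equivalences are objectwise, and fibrations are in particular objectwise Kan fibrations. Hence $\mathbf E$ is locally cartesian closed and right proper.
- **(M2)** For a small category $I$, the projective model structure on $\mathbf E^I$ presents $\mathrm{Fun}(I,\mathcal P)$, by applying $\gamma$ levelwise [Lur17, 1.3.4.25]. Its fibrations and weak equivalences are levelwise, so it too is right proper.
- **(M3)** The localization of a right proper model category preserves the terminal object and pullbacks of fibrations, and each slice model category presents the corresponding slice ∞-category. (See [Cis19, 7.5.6 and 7.6.13] for fibrant bases; right properness extends this to all bases.) In particular, if $q$ is a fibration with cofibrant codomain, then $\mathrm{Sec}(q)\to\mathrm{Sec}(\gamma q)$ is surjective on components.

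Let $\mathbf F$ be the ordinary category of small families $(X_i)_{i\in S}$ of objects of $\mathbf E$. We call the $X_i$ the *members* of the family. A map $(X_i)_{i\in S}\to(X'_k)_{k\in S'}$ is a function $\alpha:S\to S'$ together with maps $X_i\to X'_{\alpha i}$. Finite limits are computed on index sets and on members.

Call a map of $\mathbf F$ *representable* if it is bijective on indices and its members are fibrations. Along such a map $(p_i:X'_i\to X_i)_i$, the pushforward of $(Z_k\to X'_{\alpha k})_k$ is
$$\big((p_{\alpha k})_*Z_k\to X_{\alpha k}\big)_k.\tag{3.1}$$
Thus $\mathbf F$ is a CwR. Extend $\gamma$ to $\mathbf F$ by $\gamma\big((X_i)_i\big)=\coprod_i\gamma X_i$.

**Lemma 3.1.** *The functor $\gamma:\mathbf F\to\mathcal P$ preserves the terminal object and pullbacks of representable maps. If $Z\to X'$ and $p:X'\to X$ are representable, then $p_*Z\to X$ is representable, and the comparison map $\gamma(p_*Z)\to(\gamma p)_*\gamma Z$ is an equivalence.*

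*Proof.* Coproducts in $\mathcal P$ are disjoint and universal, so we may argue on each member. The first claim is then part of (M3).

Pullback along a fibration $p$ preserves monomorphisms, and it preserves weak equivalences by right properness. Hence $p^*\dashv p_*$ is a Quillen adjunction between slices. By (M3) its derived left adjoint is $(\gamma p)^*$, so its derived right adjoint is $(\gamma p)_*$. The remaining claims follow because $Z$ is fibrant in $\mathbf E/X'$. ∎

### 3.2 The comma category

**Construction 3.2.** Let $\mathcal K$ be the comma ∞-category $\gamma\downarrow\mathcal P$. An object $A$ consists of a *strict part* $A^s\in\mathbf F$, a *weak part* $A^w\in\mathcal P$, and a map $\gamma A^s\to A^w$. The mapping spaces are
$$\mathrm{Map}_{\mathcal K}(A,B)\simeq\mathrm{Hom}_{\mathbf F}(A^s,B^s)\times_{\mathrm{Map}(\gamma A^s,B^w)}\mathrm{Map}(A^w,B^w).\tag{3.2}$$
Since $\mathrm{Fun}(I,\mathcal K)$ is again a comma ∞-category, the same formula holds for diagrams.

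Call $f:A\to B$ *representable* if $f^s$ is representable and the square
$$\begin{array}{ccc}\gamma A^s&\to&A^w\\ \downarrow&&\downarrow\\ \gamma B^s&\to&B^w\end{array}$$
is cartesian. Thus a representable map with weak part $g$ is a family of fibrations $p_i$, each with a cartesian square $\gamma p_i\to g$.

**Proposition 3.3.** *$\mathcal K$ is a CwR in which finite limits and pushforwards are computed on the two parts separately. In particular, $w:A\mapsto A^w$ is a morphism $\mathcal K\to\mathcal P$. The pushforward of a representable map along a representable map is representable.*

*Proof.* Given a finite diagram $(A_j)$, equip the pair of limits with the map $\gamma(\lim A_j^s)\to\lim\gamma A_j^s\to\lim A_j^w$. By (3.2) this is a limit in $\mathcal K$. Representable maps are stable under composition by pasting. They are stable under pullback by pasting and Lemma 3.1.

Let $f:A\to B$ be representable. For any $X\to B$, Lemma 3.1 gives
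$$\gamma\big((f^s)^*X^s\big)\simeq\gamma X^s\times_{\gamma B^s}\gamma A^s\simeq(f^w)^*\gamma X^s.\tag{3.3}$$
This uses only the map $X^s\to B^s$. Given $Z\to A$, put $W^s=f^s_*Z^s$ and $W^w=f^w_*Z^w$. Define $\gamma W^s\to W^w$ over $B^w$ as the transpose of
$$(f^w)^*\gamma W^s\simeq\gamma\big((f^s)^*W^s\big)\to\gamma Z^s\to Z^w.$$
The two counits then form a map $f^*W\to Z$ over $A$, which induces
$$\mathrm{Map}_{/B}(X,W)\to\mathrm{Map}_{/A}(f^*X,Z).$$
Expand both sides by (3.2). On the two outer factors this map is the adjunction equivalence for $f^s$ and for $f^w$. On the middle factor it is the adjunction equivalence for $f^w$ combined with (3.3). So $W=f_*Z$.

Finally, let $Z\to A$ be representable. Then $W^s\to B^s$ is representable by Lemma 3.1. Beck–Chevalley in $\mathcal P$ gives
$$\gamma B^s\times_{B^w}W^w\simeq(\gamma f^s)_*(\gamma A^s\times_{A^w}Z^w)\simeq(\gamma f^s)_*\gamma Z^s.$$
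The map from $\gamma W^s$ to this object is the comparison map of Lemma 3.1, so it is an equivalence. ∎

**Proposition 3.4.** *If there is a morphism of CwRs $L:\mathbb T\to\mathcal K$ with $w\circ L\simeq y$, then the initial model of $\mathbb T$ is a 1-model.*

*Proof.* Let $\Gamma$ be a context. Then $L\Gamma\to1$ is representable, so $\gamma(L\Gamma)^s\to(L\Gamma)^w$ is an equivalence. By (3.2), $\mathrm{Map}_{\mathcal K}(L\Gamma,LX)$ is the set $\mathrm{Hom}_{\mathbf F}((L\Gamma)^s,(LX)^s)$. The composite
$$\mathrm{Map}_{\mathbb T}(\Gamma,X)\to\mathrm{Map}_{\mathcal K}(L\Gamma,LX)\to\mathrm{Map}_{\mathcal P}(y\Gamma,yX)$$
is an equivalence by the Yoneda lemma. A retract of a set is a set, so (2.1) holds. ∎

### 3.3 Lifting sections

The following lemma lifts term constructors together with their computation rules.

**Lemma 3.5.** *Let $I$ be a small category, and let $q:Y\to B$ be a map in $\mathrm{Fun}(I,\mathcal K)$ with representable components. Suppose that $B^s$ is a family $(B_i)_{i\in S}$ of projectively cofibrant objects of $\mathbf E^I$. Then every section of $q^w$ lifts to a section of $q$.*

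*Proof.* The components of $q^s$ are bijective on indices, so $q^s$ is a family of projective fibrations $q_i:Y_i\to B_i$. Each $\gamma q_i$ is the pullback of $q^w$ along $\gamma B_i\to B^w$. Therefore
$$\mathrm{Map}_{/B^w}(\gamma B^s,Y^w)\simeq\prod_i\mathrm{Sec}(\gamma q_i).$$
Taking fibers over $\mathrm{id}_B$ in (3.2), we obtain a cartesian square
$$\begin{array}{ccc}\mathrm{Sec}(q)&\to&\mathrm{Sec}(q^w)\\ \downarrow&&\downarrow\\ \prod_i\mathrm{Sec}(q_i)&\to&\prod_i\mathrm{Sec}(\gamma q_i).\end{array}$$
The bottom map is surjective on components by (M2) and (M3). Hence so is the top map. ∎

## 4 Coherence results

Let $\mathbb T$ be as in Definition 2.3. The Yoneda embedding gives data (T1)–(T5) in $\mathcal P$, which we denote by the same names. We lift them to $\mathcal K$, marking the lifts with a tilde.

### 4.1 Local universes

We first choose a good presentation of the natural numbers.

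**Lemma 4.1.** *There is a projectively cofibrant diagram $\mathbf N'=(1\to N'\circlearrowleft)$ in $\mathbf E^J$ such that $N'$ is fibrant and $\gamma\mathbf N'\simeq\mathbf N$.*

*Proof.* Choose a fibrant $N''$ with $\gamma N''\simeq N$. As all objects are cofibrant, zero and succ are homotopic to images of maps $1\to N''$ and $N''\to N''$. Since $J$ is free on a graph, the resulting diagram $\mathbf N''$ satisfies $\gamma\mathbf N''\simeq\mathbf N$.

Let $F_j:\mathbf E\to\mathbf E^J$ be left adjoint to evaluation at $j$. Apply the small object argument to the unique map $F_0(1)\to\mathbf N''$, using the maps $F_1(m)$ for the generating cofibrations $m$ of $\mathbf E$. This gives a factorization
$$F_0(1)\to\mathbf N'\to\mathbf N''$$
in which $\mathbf N'$ is projectively cofibrant and the second map is a trivial fibration at the vertex $1$. Each $F_1(X)$ is empty at the vertex $0$, so the value of $\mathbf N'$ there is still the terminal object. ∎

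A *local universe* is a fibration $p$ in $\mathbf E$ with a cartesian square $\gamma p\to\partial$. Equivalently, it is a representable map of $\mathcal K$ with one member and with weak part $\partial$.

**Construction 4.2.** Let $\mathrm{Tr}$ be the set of finite binary trees with leaves labelled $\mathsf{gen}$ or $\mathsf{nat}$. We define local universes $u_\sigma$ by recursion on $\sigma\in\mathrm{Tr}$.

- $u_{\mathsf{gen}}$ is any fibration $p$ with a fibrant codomain $V$ and an equivalence $\gamma p\simeq\partial$.
- $u_{\mathsf{nat}}$ is $N'\to1$, with the square given by $\gamma N'\simeq N\to\mathrm{Tm}$ over $\mathrm{Nat}$.
- By Proposition 3.3, the map $u_\sigma\Rightarrow u_\tau$ is representable in $\mathcal K$ and has one member. It is therefore a fibration with a cartesian square to $\partial\Rightarrow\partial$. Paste this square with $(\mathrm{Fun},\mathrm{abs})$ to obtain $u_{(\sigma,\tau)}$.

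### 4.2 Coherence results

*Proof of Theorem 2.4.* By Proposition 3.4 and the universal property of $\mathbb T$, it suffices to lift (T1)–(T5) along $w$, in this order.

**(T1).** Let $\tilde\partial:\widetilde{\mathrm{Tm}}\to\widetilde{\mathrm{Ty}}$ be the representable map with weak part $\partial$ given by the family $(u_\sigma)_{\sigma\in\mathrm{Tr}}$.

**(T2).** By (3.1), the strict part of $\tilde\partial\Rightarrow\tilde\partial$ is indexed by $\mathrm{Tr}\times\mathrm{Tr}$. Its member at $(\sigma,\tau)$, together with its square to $\partial\Rightarrow\partial$, is $u_\sigma\Rightarrow u_\tau$. To see this, apply $\Rightarrow$ to the inclusions $u_\sigma\to\tilde\partial$ and $u_\tau\to\tilde\partial$, which are cartesian squares over the identity of $\partial$.

Define a square from $\tilde\partial\Rightarrow\tilde\partial$ to $\tilde\partial$ as follows. On weak parts it is $(\mathrm{Fun},\mathrm{abs})$. On strict parts it sends the member at $(\sigma,\tau)$, by the identity, to the member indexed by the tree $(\sigma,\tau)$. The homotopy required by (3.2) is supplied by the definition of $u_{(\sigma,\tau)}$. Both parts are cartesian, so the square is cartesian.

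**(T3).** The inclusion of the member $\mathsf{nat}$ gives a lift $\widetilde{\mathrm{Nat}}:1\to\widetilde{\mathrm{Ty}}$. The pullback of $\widetilde{\mathrm{Tm}}$ along it is the object $(N',N,\gamma N'\simeq N)$. The equivalence $\gamma\mathbf N'\simeq\mathbf N$ is a $J$-diagram $\tilde{\mathbf N}$ in $\mathcal K$, and this diagram lifts zero and succ.

**(T4).** The data lifted so far determine a map $\tilde q$ in $\mathrm{Fun}(J,\mathcal K)$ with representable components and codomain $\tilde D\times\tilde{\mathbf N}$. Its weak part is $q$, because $w$ is a morphism of CwRs. The strict part of its codomain is the family $(D_i\times\mathbf N')_i$, where the $D_i$ are the members of $\tilde D$.

The functor $D_i\times-$ has a right adjoint and preserves monomorphisms and weak equivalences. It is thus left Quillen on $\mathbf E$, and hence on $\mathbf E^J$. So $D_i\times\mathbf N'$ is projectively cofibrant. By Lemma 3.5, the section $(\mathrm{ind},\beta_{\mathrm{zero}},\beta_{\mathrm{succ}})$ of $q$ lifts to a section of $\tilde q$.

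**(T5).** Consider a type constant $X\to\mathrm{Ty}$. The lift of the earlier data gives an object $\tilde X$ with weak part $X$. For each member $X_i$ of $\tilde X$, the composite
$$\gamma X_i\to X\to\mathrm{Ty}\simeq\gamma V$$
is homotopic to the image of a map $X_i\to V$, since $X_i$ is cofibrant and $V$ is fibrant. By (3.2), these maps and homotopies form a lift $\tilde X\to\widetilde{\mathrm{Ty}}$ landing in the member $\mathsf{gen}$.

A term constant lifts by Lemma 3.5, with $I$ the terminal category. At a limit stage of the list, the theory is the colimit of the earlier theories, and the successive lifts assemble into a lift. ∎

### 4.3 Other type constructors

**Proposition 4.3.** *Theorem 2.4 remains true if, before the constants, we add any of the following: a unit type or dependent pair types, each with its η-rule, or intensional identity types.*

*Proof.* A unit type is a cartesian square from $\mathrm{id}_1$ to $\partial$. Dependent pair types are a cartesian square to $\partial$ from the composite $p'\circ r'$ of Construction 2.2, taken for $p=r=\partial$. Add a new leaf, respectively a new kind of node, to the trees of Construction 4.2, and repeat step (T2).

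For identity types, $\mathrm{Id}$ and $\mathrm{refl}$ are a type constant and a term constant, so they lift as in (T5). Let $D$ now be the object of triples consisting of a type $A$, a family $C(a,b,e)$ for $a,b:A$ and $e:\mathrm{Id}(a,b)$, and terms $d(a):C(a,a,\mathrm{refl})$. Write dots for context extension. The eliminator and its computation rule form a section of the map of $[1]$-diagrams
$$(D.A\to D.A.A.\mathrm{Id}.C)\longrightarrow(D.A\to D.A.A.\mathrm{Id}),$$
whose components are representable. The codomain diagram is a split monomorphism between objects representable over $D$. When it is formed in $\mathcal K$, its strict part is therefore a family of monomorphisms. These are projectively cofibrant in $\mathbf E^{[1]}$, so Lemma 3.5 applies. ∎

## 5 Normalization results

Let $\mathbb T=\mathbb D_{\mathrm{Fun}}$, and let $\mathcal I$ be its initial model.

### 5.1 Semantic setup

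Let $\mathcal S$ be the ordinary syntax, that is, the initial category with families having the operators of $\mathbb T$, with all homotopies read as equations. Its contexts are finite lists of types. As $\mathcal S$ is a model of $\mathbb T$, there is a morphism $\mathcal I\to\mathcal S$.

By Theorem 2.4, $\mathcal I$ is a 1-model. Choosing context extensions in it gives a morphism $\mathcal S\to\mathcal I$. The composite on $\mathcal I$ is equivalent to the identity by initiality. The composite on $\mathcal S$ is isomorphic to a strict morphism, by induction on the length of contexts, and hence to the identity. We therefore identify $\mathcal I$ with $\mathcal S$.

A *renaming model* [BKS21, Uem22] is a model $\mathcal N$ of (T1) alone, together with a morphism $\rho:\mathcal N\to\mathcal I$ that induces an equivalence $\mathrm{Ty}_{\mathcal N}\simeq\rho^*\mathrm{Ty}$. Its terms are called *variables*. The notion is essentially algebraic, so an initial renaming model exists.

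There is also the ordinary renaming model $\mathcal R$. Its objects are the contexts of $\mathcal S$, and its set of variables $\mathrm{Var}(\Gamma)$ is the set of positions in $\Gamma$. A morphism $\Delta\to\Gamma$ is a function $\mathrm{Var}(\Gamma)\to\mathrm{Var}(\Delta)$ that defines a well-typed substitution.

**Proposition 5.1.** *$\mathcal R$ is the initial renaming model.*

The proof is in Appendix A.

### 5.2 Normal forms

The normal forms of [Uem22, §4] are presheaves of spaces on the initial renaming model: $\mathrm{NfTy}$ over $\mathrm{Ty}$, and $\mathrm{Nf}$ and $\mathrm{Ne}$ over $\mathrm{Tm}$. They form the initial algebra for the constructors below. The types and terms mentioned in a row are also arguments of its constructor. A premise that quantifies over variables has been rewritten, using representability, as a premise in an extended context.

| Constructor | Premises in context $\Gamma$ | Conclusion |
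|---|---|---|
| var | a variable $x$ | $\mathrm{Ne}(x)$ |
| fun | $\mathrm{NfTy}(A)$; $\mathrm{NfTy}(B)$ in $\Gamma.A$ | $\mathrm{NfTy}(\mathrm{Fun}(A,B))$ |
| lam | $\mathrm{Nf}(b)$ in $\Gamma.A$ | $\mathrm{Nf}(\mathrm{abs}(b))$ |
| ap | $\mathrm{Ne}(f)$; $\mathrm{Nf}(a)$ | $\mathrm{Ne}(\mathrm{app}(f,a))$ |
| nat | none | $\mathrm{NfTy}(\mathrm{Nat})$ |
| ze | none | $\mathrm{Nf}(\mathrm{zero})$ |
| su | $\mathrm{Nf}(n)$ | $\mathrm{Nf}(\mathrm{succ}\,n)$ |
| ne$_{\mathrm{Nat}}$ | $\mathrm{Ne}(n)$, for $n:\mathrm{Nat}$ | $\mathrm{Nf}(n)$ |
| rec | $\mathrm{Ne}(n)$; $\mathrm{NfTy}(C)$ in $\Gamma.\mathrm{Nat}$; $\mathrm{Nf}(z)$; $\mathrm{Nf}(s)$ in $\Gamma.\mathrm{Nat}.C$ | $\mathrm{Ne}(\mathrm{ind}(n,C,z,s))$ |
| base | none | $\mathrm{NfTy}(O)$ |
| ne$_O$ | $\mathrm{Ne}(a)$, for $a:O$ | $\mathrm{Nf}(a)$ |
| fam | $\mathrm{Nf}(a)$ | $\mathrm{NfTy}(Q(a))$ |
| ne$_Q$ | $\mathrm{Nf}(a)$; $\mathrm{Ne}(t)$, for $t:Q(a)$ | $\mathrm{Nf}(t)$ |
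| con | $\mathrm{Nf}(a)$ | $\mathrm{Ne}(c(a))$ |

Here $\mathrm{app}(f,a)=\mathrm{abs}^{-1}(f)(a)$. Read in $\mathcal S$ and $\mathcal R$, the table also defines ordinary sets of finite derivations.

**Proposition 5.2.** *Every type $A$ of $\mathcal S$ has exactly one derivation of $\mathrm{NfTy}(A)$. Every term $t$ has exactly one derivation of $\mathrm{Nf}(t)$.*

The proof is in Appendix B.

### 5.3 Normalization results

**Theorem 5.3 (Normalization).** *For every type $A$ and every term $t$ of $\mathcal I$, in any context, the spaces $\mathrm{NfTy}(A)$ and $\mathrm{Nf}(t)$ are contractible.*

*Proof.* By Proposition 5.1 we may work over $\mathcal R$, where $\mathrm{Ty}$, $\mathrm{Tm}$ and $\mathrm{Var}$ are set-valued. Each constructor has finitely many premises. The endofunctor described by the table therefore preserves filtered colimits, and its initial algebra is the colimit of its finite iterates on the empty presheaves.

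The endofunctor is built from these set-valued presheaves by coproducts, finite limits and evaluation at extended contexts. So every iterate is set-valued, and the colimit consists of the sets of finite derivations. Apply Proposition 5.2. ∎

## References

- [AK17] T. Altenkirch and A. Kaposi. Normalisation by evaluation for type theory, in type theory. *Log. Methods Comput. Sci.* 13(4), 2017.
- [AKX26] T. Altenkirch, A. Kaposi and S. Xie. The groupoid-syntax of type theory is a set. *CSL 2026*. arXiv:2509.14988.
- [AW09] S. Awodey and M. A. Warren. Homotopy theoretic models of identity types. *Math. Proc. Cambridge Philos. Soc.* 146, 2009.
- [BKS21] R. Bocquet, A. Kaposi and C. Sattler. Relative induction principles for type theories. Preprint, 2021.
- [Cis19] D.-C. Cisinski. *Higher Categories and Homotopical Algebra*. Cambridge University Press, 2019.
- [Coq19] T. Coquand. Canonicity and normalization for dependent type theory. *Theoret. Comput. Sci.* 777, 2019.
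- [FS20] M. Fiore and P. Saville. Coherence and normalisation-by-evaluation for bicategorical cartesian closed structure. *LICS 2020*.
- [LS20] P. LeF. Lumsdaine and M. Shulman. Semantics of higher inductive types. *Math. Proc. Cambridge Philos. Soc.* 169, 2020.
- [Lur09] J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
- [Lur17] J. Lurie. *Higher Algebra*. 2017.
- [LW15] P. LeF. Lumsdaine and M. A. Warren. The local universes model: an overlooked coherence construction for dependent type theories. *ACM Trans. Comput. Log.* 16(3), 2015.
- [NU25] H. K. Nguyen and T. Uemura. ∞-type theories. *Higher Structures* 9(1):179–226, 2025. arXiv:2205.00798.
- [Pet26] M. Petrowitsch. Homotopy type theory as the internal language of elementary ∞-toposes. arXiv:2612.10708, 2026.
- [Shu19] M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004, 2019.
- [Uem22] T. Uemura. Normalization and coherence for ∞-type theories. arXiv:2212.11764, 2022.

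## A Proof of Proposition 5.1

Let $\mathcal N$ be the initial renaming model. Consider the comma ∞-category $\mathcal V$ of triples $(G,S,v)$, where $G$ is a context of $\mathcal N$, $S$ is a finite set, and $v:S\to\mathrm{Tm}_{\mathcal N}(G)$. A morphism $(G',S',v')\to(G,S,v)$ consists of maps $f:G'\to G$ and $r:S\to S'$ and a homotopy $f^*\circ v\simeq v'\circ r$.

Each context $\Gamma$ of $\mathcal S$ gives an object $(G_\Gamma,\mathrm{Var}(\Gamma),v_\Gamma)$ of $\mathcal V$. Here $G_\Gamma$ is the iterated context extension in $\mathcal N$ by the types of $\Gamma$, so that $\rho G_\Gamma\cong\Gamma$, and $v_\Gamma$ lists its weakened generic terms.

We claim that $\mathrm{Map}_{\mathcal V}(\Delta,\Gamma)\simeq\mathcal R(\Delta,\Gamma)$ via $r$, and argue by induction on $\Gamma$. For the empty context both sides are contractible. By the universal property of context extension, a morphism $\Delta\to\Gamma.A$ in $\mathcal V$ consists of:

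- a morphism $\Delta\to\Gamma$ in $\mathcal V$, which by induction is a renaming $r$;
- a term $t\in\mathrm{Tm}_{\mathcal N}(G_\Delta)$, with a path from its type to $A[r]$;
- a position $x\in\mathrm{Var}(\Delta)$ and a path $t\simeq v_\Delta(x)$.

The term $t$ and the last path together range over a contractible space. What remains is $r$, $x$, and a path from the type of $x$ to $A[r]$ in the *set* $\mathrm{Ty}(\Delta)$. This is exactly a renaming $\Delta\to\Gamma.A$, which proves the claim.

Thus $\mathcal R$ embeds fully in $\mathcal V$. The projection $\Gamma\mapsto G_\Gamma$ and the maps $v_\Gamma$ preserve the empty context and context extension by construction. They define a morphism of renaming models $\mathcal R\to\mathcal N$.

The composite $\mathcal N\to\mathcal R\to\mathcal N$ is equivalent to the identity by initiality. The composite $\mathcal R\to\mathcal N\to\mathcal R$ lies over $\mathcal I$ and preserves the empty context, context extension and generic variables. By induction on contexts it is isomorphic to the identity. ∎

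## B Proof of Proposition 5.2

Everything in this appendix is set-valued. We work with presheaves on $\mathcal R$ and suppress restriction along renamings.

**Predicates.** A *predicate* $\mathsf A$ on a type $A$ in context $\Delta$ consists of:

- a derivation $\mathrm{nf}(\mathsf A)\in\mathrm{NfTy}(A)$;
- a set $\mathsf A(t)$ for each renaming $r:\Delta'\to\Delta$ and each term $t:A[r]$, functorial under further renamings;
- natural maps ${\uparrow}:\mathrm{Ne}(t)\to\mathsf A(t)$ and ${\downarrow}:\mathsf A(t)\to\mathrm{Nf}(t)$.

We define a displayed category with families over $\mathcal S$. Over a context $\Gamma$ we take a presheaf of *environments* on $\mathcal R$, with a map to $\mathcal S(-,\Gamma)$. Over a substitution we take a map of environments lying over it.

A displayed type over $A$ assigns a predicate on $A[g]$ to each environment over $g$, naturally in the environment. A displayed term over $t:A$ naturally assigns an element of that predicate at $t[g]$. The empty context has the terminal presheaf. An environment for $\Gamma.A$ is an environment for $\Gamma$ paired with an element of the predicate. Substitution is composition, so the equations of a category with families hold.

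We define the operators at each environment separately. They are then stable under substitution. Write $v$ for ${\uparrow}\mathrm{var}(x)$, where $x$ is a fresh variable of the appropriate type, and $v'$ for a second such element.

**Function types.** Let $\mathsf A$ be a predicate, and let $\mathsf B(a)$ be a natural family of predicates indexed by its elements. An element of $\mathrm{Fun}(\mathsf A,\mathsf B)(f)$ is a natural family $\varphi$ of maps sending each $a\in\mathsf A(t)$ to an element of $\mathsf B(a)(\mathrm{app}(f,t))$. Abstraction and its inverse are currying and uncurrying. Put
$$\mathrm{nf}(\mathrm{Fun}(\mathsf A,\mathsf B))=\mathrm{fun}(\mathrm{nf}\,\mathsf A,\mathrm{nf}\,\mathsf B(v)),\qquad{\downarrow}\varphi=\mathrm{lam}({\downarrow}\varphi(v)),\qquad({\uparrow}d)(a)={\uparrow}\mathrm{ap}(d,{\downarrow}a).$$
The middle derivation has conclusion $\mathrm{Nf}(f)$ by the η-rule.

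**Natural numbers.** The predicate $\mathsf N$ is the inductive family with constructors
$$\mathsf{zero}\in\mathsf N(\mathrm{zero}),\qquad\mathsf{succ}:\mathsf N(n)\to\mathsf N(\mathrm{succ}\,n),\qquad{\uparrow}:\mathrm{Ne}(n)\to\mathsf N(n).$$
Put $\mathrm{nf}\,\mathsf N=\mathrm{nat}$ and
$${\downarrow}\mathsf{zero}=\mathrm{ze},\qquad{\downarrow}\mathsf{succ}(m)=\mathrm{su}({\downarrow}m),\qquad{\downarrow}{\uparrow}d=\mathrm{ne}_{\mathrm{Nat}}(d).$$
Define the eliminator by recursion on its first argument. On $\mathsf{zero}$ and $\mathsf{succ}$ use the two computation rules, which therefore hold. On the third constructor put
$$\mathsf{ind}({\uparrow}d,\mathsf C,z,s)={\uparrow}\mathrm{rec}\big(d,\ \mathrm{nf}\,\mathsf C(v),\ {\downarrow}z,\ {\downarrow}s(v,v')\big).$$
Naturality follows by the same induction.

**Constants.** Put $\mathsf O(t)=\mathrm{Ne}(t)$ and $\mathsf Q(a)(t)=\mathrm{Ne}(t)$, with ${\uparrow}$ the identity in both cases. For $\mathsf O$, let $\mathrm{nf}=\mathrm{base}$ and ${\downarrow}d=\mathrm{ne}_O(d)$. For $\mathsf Q(a)$, let $\mathrm{nf}=\mathrm{fam}({\downarrow}a)$ and ${\downarrow}d=\mathrm{ne}_Q({\downarrow}a,d)$. Finally, put $\mathsf c(a)={\uparrow}\mathrm{con}({\downarrow}a)$.

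**Existence.** By initiality of $\mathcal S$, the displayed model has a section $[\![-]\!]$. Define an environment $e_\Gamma$ over $\mathrm{id}_\Gamma$ by recursion, with $e_{\Gamma.A}=(e_\Gamma,v)$. The required derivations are
$$\mathrm{norm}(A)=\mathrm{nf}([\![A]\!]e_\Gamma),\qquad\mathrm{norm}(t)={\downarrow}[\![t]\!]e_\Gamma.$$

**Uniqueness.** We prove three statements by simultaneous induction on a derivation $d$, in all contexts:

1. If $d\in\mathrm{NfTy}(A)$, then $\mathrm{norm}(A)=d$.
2. If $d\in\mathrm{Nf}(t)$, then $\mathrm{norm}(t)=d$.
3. If $d\in\mathrm{Ne}(t)$, then $[\![t]\!]e_\Gamma={\uparrow}d$.

The case var holds by the definition of $e_\Gamma$ and the naturality of ${\uparrow}$. The section preserves the operators, and $(e_\Gamma,v)=e_{\Gamma.A}$. So the definitions above give
$$\mathrm{norm}(\mathrm{Fun}(A,B))=\mathrm{fun}(\mathrm{norm}\,A,\mathrm{norm}\,B),\qquad\mathrm{norm}(\mathrm{abs}\,b)=\mathrm{lam}(\mathrm{norm}\,b).$$
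They likewise show that norm commutes with nat, ze, su, base and fam, and that $[\![c(a)]\!]e_\Gamma={\uparrow}\mathrm{con}(\mathrm{norm}\,a)$. The induction hypotheses settle these cases.

In each remaining case, statement 3 applies to the neutral premise $d'$. For ap and rec it gives
$$[\![\mathrm{app}(f,a)]\!]e_\Gamma=({\uparrow}d')([\![a]\!]e_\Gamma)={\uparrow}\mathrm{ap}(d',\mathrm{norm}\,a),$$
$$[\![\mathrm{ind}(n,C,z,s)]\!]e_\Gamma={\uparrow}\mathrm{rec}(d',\mathrm{norm}\,C,\mathrm{norm}\,z,\mathrm{norm}\,s).$$
For the three ne constructors it gives $\mathrm{norm}(t)={\downarrow}{\uparrow}d'$. This equals $\mathrm{ne}_{\mathrm{Nat}}(d')$, $\mathrm{ne}_O(d')$ or $\mathrm{ne}_Q(\mathrm{norm}\,a,d')$, respectively. The induction hypotheses for the other premises complete each case. Statements 1 and 2 are the required uniqueness. ∎
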